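# Exact correctness sets of satisfaction classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a countable recursively saturated model of PA. We prove that a proper cut of $M$ is the set of lengths at which some satisfaction class is disjunctively correct if and only if it is closed under exponentiation. We also determine all possible correctness sets of every idempotent sentential operator, and realize each of them by a regular satisfaction class with internal induction. The classification of Abdul-Quader and Łełyk covered only the initial segments of these sets, for operators of depth one, and gave neither regularity nor internal induction.

## 1. Introduction

Throughout, $M$ is a countable recursively saturated model of PA. Formulas, coded sets and their cardinalities are those of $M$, while "finite" means really finite. The logical primitives are $\neg,\vee,\exists$; adding $\wedge,\forall$ changes nothing below. The numeral of $a$ is $\underline a$.

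A *satisfaction class* is a relation $S$ between formulas and assignments that obeys Tarski's clauses for all formulas of $M$. We write $T$ for its set of true sentences.

Write $\phi\approx\psi$ if the sentences $\phi,\psi$ coincide, up to renaming bound variables, once every maximal closed term is replaced by the numeral of its value. The class $S$ is *regular* if $S(\phi,\alpha)$ depends only on the $\approx$-class of the sentence $\phi[\alpha]$ obtained by substituting numerals. This implies regularity as formulated in [1] through structural templates. The class has *internal induction* if each set $\{x:T\psi(\underline x)\}$, for $\psi$ a formula of $M$ in one variable, satisfies the induction axiom.

With disjunctions bracketed to the left, put
$$\mathrm{DC}_S=\Big\{c:\ T\bigvee_{i\le c}\phi_i\iff\exists i\le c\ T\phi_i,\ \text{ for every coded sequence of sentences }\langle\phi_i:i\le c\rangle\Big\}.$$

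A *template* $\Phi(p,q)$ is a standard expression built from $p,q$ by connectives and vacuous quantifiers. Suppose that $\Phi$ is not a variable and that its truth function is $q$, $p\vee q$ or $p\wedge q$. It then defines an *idempotent operator* on sentences:
$$F(0,\phi)=\phi,\qquad F(x+1,\phi)=\Phi(\phi,F(x,\phi)).$$
The operator is *accessible* if $p$ occurs in $\Phi$, and *additive* otherwise. Examples of templates are $q\vee p$, $q\vee q$, $\neg\neg q$ and $\forall v\,q$. The *correctness set* of $F$ is
$$C_F(S)=\{c:\ TF(c,\phi)\iff T\phi\ \text{ for every sentence }\phi\}.$$

Let $\operatorname{init}X$ be the longest initial segment of $M$ contained in $X$. A set $X$ is *separable* if $\{n\in\omega:(a)_n\in X\}$ is in the standard system of $M$ for every $a\in M$.

A cut $I$ is *$F$-closed* if $F$ is accessible or $I$ is closed under addition. It *has no least $F$-gap* if for each $c>I$ there is $b$ with $I<b<c$ such that $c-b$ (accessible case) or $\lfloor c/b\rfloor$ (additive case) is nonstandard.

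### Previous results

Kotlarski, Krajewski and Lachlan [8] showed that $M$ has a satisfaction class. The main theorem of Abdul-Quader and Łełyk [1, Theorems 29 and 35, Propositions 38 and 40] says that, *for templates of depth one*, a cut $I$ has the form $\operatorname{init}C_F(S)$ exactly when

> (†) $I$ is $F$-closed, and it is separable or has no least $F$-gap.

They deduce that all $F$-closed cuts occur exactly when $M$ is arithmetically saturated. They also prove that (†) is necessary at every depth, and they treat $\neg\neg q$ for separable cuts. They leave open sufficiency for general templates and the description of the whole set $C_F(S)$. They conjecture that their constructions can be made regular and internally inductive.

Much less was known about full disjunctive correctness.

- The cut $\operatorname{init}\mathrm{DC}_S$ is closed under multiplication [1, Proposition 42].
- Enayat [3, Theorem 4.5] proved that $\mathrm{DC}_S$ can contain arbitrarily large cuts.
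- By Enayat and Pakhomov [5], unrestricted disjunctive correctness for truth is not conservative over PA. This is why our existence theorem concerns proper cuts.

### New results

Call $V\subseteq M$ *inductive* if $(M,V)$ satisfies full induction. Let $E(M)$ be the initial segment of those $e$ for which some inductive set obeys Tarski's truth clauses for all sentences of logical depth at most $e$.

**Theorem A.**

1. For every satisfaction class $S$, the set $\mathrm{DC}_S$ is a cut closed under $x\mapsto2^x$.
2. For every proper cut $I$ closed under $x\mapsto 2^x$, there is a regular satisfaction class $S$ with $\mathrm{DC}_S=I$. The same $S$ satisfies $\operatorname{init}C_F(S)=I$ for every idempotent operator $F$.
3. If moreover $I\subsetneq E(M)$, this $S$ can be taken to have internal induction. Conversely, $\mathrm{DC}_S\subseteq E(M)$ for every regular $S$ with internal induction.

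Parts 1 and 2 classify the proper disjunctively correct cuts completely. Under the additional demand of internal induction, the only cut we leave undecided is $E(M)$ itself.

A *block* is a class of the equivalence relation $|x-y|\in\omega$. Call $X$ *admissible* if it is a separable union of blocks and $0\in X$. Put
$$X^F=\begin{cases}X&\text{if $F$ is accessible},\\ \{c:\forall x\,(x\in X\iff x+c\in X)\}&\text{if $F$ is additive.}\end{cases}$$

**Theorem B.** Let $F$ be an idempotent operator of any depth, and let $C\subseteq M$. The following are equivalent.

1. $C=C_F(S)$ for some satisfaction class $S$.
2. $C=C_F(S)$ for some regular satisfaction class $S$ with internal induction.
3. $C=\bigcap_{n\in\omega}X_n^F$ for some admissible sets $X_n$.

**Corollary C.** Let $F$ be an idempotent operator of any depth.

1. A cut $I$ satisfies (†) if and only if $I=C_F(S)$ for some regular $S$ with internal induction.
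2. $M$ is arithmetically saturated if and only if every $F$-closed cut has the form $C_F(S)$.
3. If $F$ is accessible, $M$ is arithmetically saturated if and only if every union of blocks containing $0$ has the form $C_F(S)$.

Corollary C contains the main theorem of [1] and confirms the conjecture of [1] for that theorem.

## 2. Preliminaries

We use the following known facts.

- **Chronic resplendence** [9, Theorem 1.9.3]. Let $\mathfrak A$ be a countable recursively saturated structure in a finite language. Suppose a recursive theory, with finitely many new symbols and parameters $\bar a$, is consistent with $\mathrm{Th}(\mathfrak A,\bar a)$. Then it holds in a recursively saturated expansion of $\mathfrak A$.
- **Separability** [1, Theorem 13 and Proposition 14]. The set $T$ is separable for every satisfaction class; this rests on Smith [12]. The model $M$ is arithmetically saturated if and only if $\omega$ is separable.
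- **Internal induction** [11, Lemma 3.7; 1, Remark 3]. If $S$ is regular and has internal induction, every set $\{x:T\psi(\underline x)\}$ is inductive.

Directly from the definition, the separable sets include the definable sets. They are closed under Boolean operations and under preimages by definable functions.

The *skeleton* $\operatorname{sk}\phi$ of a formula is obtained from its syntax tree as follows. Replace each atomic formula by a symbol $\circ$. Replace each $\exists v$ by $\exists_0$ if it is vacuous, and by $\exists$ otherwise. Substituting closed terms for free variables preserves skeletons, and so does $\approx$. A skeleton $\sigma$ has a height $h(\sigma)$ and at most two *children*, its immediate subtrees. Templates act on skeletons, with their quantifiers read as $\exists_0$.

A *valuation* $V$ is a set of sentences, which we identify with its characteristic function. Its *section at $\sigma$* is its restriction to the sentences of skeleton $\sigma$. It is *invariant* if it respects $\approx$. Let $\Gamma(V)$ consist of:

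- the true atomic sentences;
- the sentences $\neg\phi$ with $\phi\notin V$;
- the sentences $\phi\vee\psi$ with $\phi\in V$ or $\psi\in V$;
- the sentences $\exists v\,\phi$ with $\phi(\underline a)\in V$ for some $a$.

The operator $\Gamma$ preserves invariance. The section of $\Gamma(V)$ at $\sigma$ depends only on the sections of $V$ at the children of $\sigma$. We call $V$ *compositional at $\sigma$* if $V$ and $\Gamma(V)$ have the same section at $\sigma$.

**Lemma 1.** If $T$ is an invariant valuation that is compositional everywhere, then $S=\{(\phi,\alpha):\phi[\alpha]\in T\}$ is a regular satisfaction class. If every section of $T$ is inductive, then $S$ has internal induction.

*Proof.* Tarski's clauses follow from $T=\Gamma(T)$, and regularity is invariance. All the sentences $\psi(\underline x)$ have the same skeleton, so $\{x:T\psi(\underline x)\}$ is definable from one section. ∎

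For each idempotent template fix a truth value $t$ with $\Phi(t,q)\equiv q$. Take $t=0$ if $\Phi\equiv p\vee q$, and $t=1$ otherwise.

A *test sentence* is a sentence $\exists v(v=v\vee\xi)$ if $t=1$, and the negation of such a sentence if $t=0$. Here $\xi$ is any sentence, so test sentences have arbitrarily large height. A test sentence has value $t$ in every valuation that is compositional at all skeletons at most three steps below its own.

Finally, let $S$ be a satisfaction class and let $\chi$ have at most $v$ free. Write $[\chi]$ for the set of elements satisfying $\chi$ according to $S$. For a term $s$ not containing $v$, put
$$\chi\langle s\rangle:=\exists v(v=s\wedge\chi).$$
Finitely many Tarski clauses show that an assignment satisfies $\chi\langle s\rangle$ exactly when the value of $s$ lies in $[\chi]$. This does not require regularity.

## 3. Closure under exponentiation

Fix a satisfaction class $S$. A coded sequence of sentences $\langle\phi_i:i\le b\rangle$ is *progressive* if $T\phi_0$ holds and $T\phi_i\Rightarrow T\phi_{i+1}$ for all $i<b$. Let $\mathrm{SInd}_S$ be the set of $c$ such that $T\phi_b$ holds for every progressive sequence with $b\le c$. This is a cut.

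The next lemma is the argument of [2, Theorem 8], with padding; compare [1, Section 5].

**Lemma 2.** $\mathrm{DC}_S=\mathrm{SInd}_S$.

*Proof.* Let $c\in\mathrm{SInd}_S$, and consider the partial disjunctions $\delta_j=\bigvee_{i\le j}\phi_i$ for $j\le c$. If all $\phi_i$ are false, the sequence of the $\neg\delta_j$ is progressive. If $\phi_i$ is true, the sequence $\delta_i,\dots,\delta_c$ is progressive. Hence $c\in\mathrm{DC}_S$.

Conversely, let $c\in\mathrm{DC}_S$ and let $\langle\phi_i:i\le b\rangle$ be progressive, with $b\le c$. Define in $M$
$$\psi_0=\phi_0,\qquad \psi_j=\phi_j\vee\bigvee_{i\le c}\neg\psi_{\min(i,j-1)}\quad(1\le j\le b).$$
For all $j\le b$ we have
$$T\psi_j\iff T\phi_j\ \text{ or }\ \exists i<j\ \neg T\psi_i.\tag{1}$$
Suppose $\psi_j$ is false. Then $\phi_j$ is false, so $j>0$, and all earlier $\psi_i$ are true. By (1) at $j-1$, the sentence $\phi_{j-1}$ is true. This contradicts progressiveness. So every $\psi_j$ is true, and (1) gives $T\phi_b$. ∎

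**Proof of Theorem A(1).** We first represent exponentially many sentences by a single formula, using a balanced relative of the disjunctions with stopping conditions of [10]. We then apply a doubling argument, as in Solovay's shortening of cuts.

Let $c\in\mathrm{SInd}_S$, and let $\langle\phi_i:i<2^c\rangle$ be progressive. Shorter sequences can be padded by repeating their last term.

For each dyadic interval $J\subseteq[0,2^c)$, define a formula $\chi_J(v)$ by recursion in $M$. Put $\chi_{\{i\}}=\phi_i$. If $J$ has lower half $J'$ and upper half $J''$, and $a=\min J''$, put
$$\chi_J=(v<\underline a\wedge\chi_{J'})\vee(v\ge\underline a\wedge\chi_{J''}).$$
Let $\chi=\chi_{[0,2^c)}$.

Fix $i<2^c$, and let $J_0\supset\dots\supset J_c=\{i\}$ be the dyadic intervals containing $i$. Consecutive terms of the sequence $\langle\chi_{J_k}\langle\underline i\rangle:k\le c\rangle$ have the same truth value. So this sequence or the sequence of its negations is progressive. Since $c\in\mathrm{SInd}_S$, its first and last terms have the same value. That is,
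$$i\in[\chi]\iff T\phi_i\qquad(i<2^c).\tag{2}$$

For $k\le c$, let $\eta_k$ be the sentence
$$\forall u\,\forall w\,\big(u\le w\le u+\underline{2^k}\ \wedge\ w<\underline{2^c}\ \wedge\ \chi\langle u\rangle\ \to\ \chi\langle w\rangle\big).$$
By (2) and progressiveness, $\eta_0$ is true. If $\eta_k$ is true, so is $\eta_{k+1}$, because a step of length at most $2^{k+1}$ is two steps of length at most $2^k$. Hence $\eta_c$ is true, and (2) gives $T\phi_{2^c-1}$.

Thus $2^c-1$, and therefore $2^c$, belongs to $\mathrm{SInd}_S$. Lemma 2 finishes the proof. ∎

## 4. Realizing every exponentially closed cut

Fix a proper cut $I$ closed under exponentiation, and fix $d>I$. We build valuations by programs of length at most $d$. The construction is a quantitative form of the finite approximation arguments in [8, 6].

### 4.1. Recursions of length $d$

The arithmetized completeness theorem has been applied to satisfaction classes before, for example in [4]. We need only the following consequence of it.

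**Lemma 3.** Let $\Delta(R,v)$ be a standard arithmetical formula with an extra unary predicate $R$. There is $H\subseteq M^2$, with rows $H_\ell$, such that:

1. $H_0=\emptyset$ and $H_{\ell+1}=\{x:\Delta(H_\ell,x)\}$ for all $\ell<d$;
2. $(M,H)$ satisfies induction on $[0,d]$ for all its formulas, with parameters.

*Proof.* We may assume that $R$ is applied only to variables other than $v$. Define formulas $\gamma_\ell(v)$ in $M$. Let $\gamma_0$ be $v\ne v$, and obtain $\gamma_{\ell+1}$ from $\Delta$ by replacing each $R(u)$ with $\gamma_\ell\langle u\rangle$.

Conditions 1 and 2 form a recursive theory with parameter $d$. By resplendence and compactness, it suffices to show that they are consistent with each standard formula $\eta(d)$ true in $M$. We may assume that $\eta$ implies $\mathrm{PA}^-$.

PA proves uniform reflection for pure logic, so $M\models\mathrm{Con}(\eta(\underline d))$. The arithmetized completeness theorem gives a model $N$ of $\eta(\underline d)$ that is definable in $M$, together with its satisfaction relation for all formulas of $M$. (See [7] for both facts.) The definable map $a\mapsto\underline a^N$ identifies $M$ with an initial segment of $N$.

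Put $H=\{(\ell,x):\ell\le d,\ N\models\gamma_\ell(x)\}$. Tarski's clauses give condition 1 in $(N,H)$. Every subset of $[0,d]$ definable in $(N,H)$ is definable in $M$, which gives condition 2. ∎

An *instruction* is a pair $(\sigma,i)$, where $\sigma$ is a skeleton and $i\in\{0,1,*\}$. Executing it on a valuation $V$ changes only the section at $\sigma$. That section becomes constantly $i$ if $i\in\{0,1\}$, and becomes the section of $\Gamma(V)$ if $i=*$. A *program* is a coded sequence $\pi$ of instructions with length $|\pi|\le d$.

Apply Lemma 3 to the formula saying:

> $v=\langle\pi^\frown\iota,\phi\rangle$, and $\phi$ belongs to the result of executing $\iota$ on $\{\psi:R(\langle\pi,\psi\rangle)\}$.

Put $V_\pi=\{\phi:\langle\pi,\phi\rangle\in H_{|\pi|}\}$. The empty program gives the empty valuation, and $V_{\pi^\frown\iota}$ results from executing $\iota$ on $V_\pi$. By induction on $[0,d]$, every $V_\pi$ is invariant. By the same induction, appending instructions preserves each section that they do not mention.

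To *recompute* a coded set $D$ of skeletons means to append the instructions $(\sigma,*)$ for $\sigma\in D$, once each, in order of nondecreasing height. The resulting valuation is compositional at each $\sigma\in D$. Indeed, after $(\sigma,*)$ is executed, neither $\sigma$ nor a child of $\sigma$ is mentioned again.

### 4.2. Conditions

For a coded set $A$ of skeletons, let $B_r(A)$ be the set of skeletons reachable from $A$ in at most $r$ steps from parent to child. Then $|B_r(A)|\le|A|\,2^{r+1}$.

A *condition* is a triple $(\pi,A,r)$ such that
$$|A|\in I,\qquad r>I,\qquad |\pi|+2r\le d,\qquad V_\pi\text{ is compositional on }B_r(A).$$
A condition $(\pi',A',r')$ *extends* it if $A\subseteq A'$ and $V_{\pi'}$ has the same sections as $V_\pi$ on $A$. Extension is transitive. The triple $(\langle\rangle,\emptyset,\lfloor d/2\rfloor)$ is a condition.

The next lemma is where closure under exponentiation is used.

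**Lemma 4.** Let $(\pi,A,r)$ be a condition, and let $A'\supseteq A$ be coded with $|A'|\in I$. Then the condition has an extension of the form $(\pi',A',s)$.

*Proof.* The inequality $(|A'|+1)2^{s+1}\le r$ holds for all $s\in I$. By overspill it holds for some $s>I$. Put $B=B_s(A')$. Then $|B|<r$ and $2s\le r$.

The $r$ layers $B_k(A)\setminus B_{k-1}(A)$, for $1\le k\le r$, are pairwise disjoint. By the pigeonhole principle in $M$, one of them misses $B$. Fix its index $k$, and obtain $\pi'$ from $\pi$ by recomputing
$$D=B\setminus B_k(A).$$
We have $|\pi'|+2s\le|\pi|+2r\le d$. The valuation $V_{\pi'}$ is compositional on $D$, and it agrees with $V_\pi$ on $B_k(A)\supseteq A$.

Let $\sigma\in B\setminus D$. By the choice of $k$, we have $\sigma\in B_{k-1}(A)$. So $\sigma$ and its children lie in $B_k(A)$, and compositionality at $\sigma$ is inherited from $V_\pi$. ∎

**Lemma 5.** Let $F$ be an idempotent operator and let $b>I$. Every condition has an extension $(\pi',A',s)$ with the following property. For some $c\le b$ and some sentence $\theta$, the skeletons of $\theta$ and $F(c,\theta)$ lie in $A'$, and $V_{\pi'}(\theta)\ne V_{\pi'}(F(c,\theta))$.

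*Proof.* Start with $(\pi,A,r)$. Choose a test sentence $\theta$ whose skeleton $\rho$ is higher than every member of $A$. By Lemma 4 we may add $\rho$ to $A$. Now $V_\pi(\theta)=t$, and all members of $B_r(A)$ have height at most $h(\rho)$.

Let $k\ge2$ be the number of nodes of $\Phi$. By overspill choose $s>I$ such that $c=s+2$ satisfies $c\le b$ and $kc\le r$. Put $\sigma_x=\operatorname{sk}F(x,\theta)$ and
$$D=\{\Psi(\rho,\sigma_x):x<c,\ \Psi\text{ a non-variable subtemplate of }\Phi\}.$$
Recompute $D$, but use the instruction $(\sigma_1,1-t)$ in place of $(\sigma_1,*)$. Call the resulting program $\pi'$. Since $|D|\le kc\le r$ and $2s\le r$, we have $|\pi'|+2s\le d$.

Every member of $D$ is higher than $\rho$. So the sections on $A$ are unchanged, and $V_{\pi'}$ is compositional on $B_r(A)\cup(D\setminus\{\sigma_1\})$.

Let $1\le x<c$, and let $\Psi$ be a non-variable subtemplate. If $q$ occurs in $\Psi$, then $\Psi(\rho,\sigma_x)$ is higher than $\sigma_x$. Otherwise it is a proper subtree of $\sigma_1$. This has two consequences.

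First, a downward path from $\sigma_{x+1}$ to $\sigma_1$ must pass through $\sigma_x$. Hence every such path from $\sigma_c$ to $\sigma_1$ has at least $c-1>s$ steps. The children of members of $D$ lie in $D\cup\{\rho\}$, so
$$B_s(\{\sigma_c\})\subseteq(D\setminus\{\sigma_1\})\cup B_s(\{\rho\}).$$
Therefore $(\pi',A\cup\{\sigma_c\},s)$ is a condition extending the given one.

Second, $V_{\pi'}$ is compositional at all these skeletons $\Psi(\rho,\sigma_x)$. Since $\Phi(t,q)\equiv q$, the sentences $F(x,\theta)$ and $F(x+1,\theta)$ have the same value for $1\le x<c$. The sentence $F(1,\theta)$ has value $1-t$. By induction on $[0,d]$, so does $F(c,\theta)$. ∎

**Proof of Theorem A(2).** There are countably many coded sets of skeletons with size in $I$, and countably many pairs $(F,b)$ with $b>I$. Build a sequence of successive extensions $(\pi_n,A_n,r_n)$, for $n\in\omega$. Use Lemma 4 to include each such set in some $A_n$, and apply Lemma 5 to each such pair.

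Let the section of $T$ at $\sigma$ be that of $V_{\pi_n}$, for any $n$ with $\sigma\in A_n$. Then $T$ is invariant. It is compositional everywhere, since a skeleton and its children eventually lie in $A_n$. Lemma 1 gives a regular satisfaction class $S$.

Let $\langle\phi_i:i\le c\rangle$ be progressive, with $c\in I$. The skeletons of its terms lie in a single $A_n$, so $T$ agrees with $V_{\pi_n}$ on all the $\phi_i$. Induction on $[0,d]$ in $(M,H)$ gives $T\phi_c$. Thus $I\subseteq\mathrm{SInd}_S$.

For any $F$, $\phi$ and $c$, the sentences $F(x,\phi)\leftrightarrow\phi$ with $x\le c$ form a progressive sequence. Hence
$$I\subseteq\mathrm{SInd}_S=\mathrm{DC}_S\subseteq\operatorname{init}C_F(S)\subseteq I,$$
where the last inclusion was ensured by Lemma 5. ∎

**Proof of Theorem A(3).** Let the inductive set $W$ witness $e\in E(M)$, where $e>I$. The formulas $\gamma_\ell$ of Lemma 3 have depth at most $k(\ell+1)$, for a standard $k$ independent of $d$. Choose $d>I$ with $k(d+1)\le e$, and use
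$$H=\{(\ell,x):\ell\le d,\ \gamma_\ell(\underline x)\in W\}.$$
This set satisfies both conclusions of Lemma 3 and is definable in $(M,W)$. So every $V_\pi$ is inductive, and hence so is every section of $T$. Lemma 1 gives internal induction.

The converse is essentially in the proof sketch of [1, Proposition 43], which follows [13]. Here is the argument. Form the $\gamma_\ell$ for the formula defining $\Gamma$. Then $[\gamma_{\ell+1}]=\Gamma([\gamma_\ell])$ for every $\ell$. The assertions

> $[\gamma_\ell]$ and $[\gamma_{\ell+1}]$ agree on all sentences of depth less than $\ell$

are expressed by a progressive sequence of sentences. If $c\in\mathrm{DC}_S$, the assertion for $\ell=c+1$ is therefore true. So $[\gamma_{c+1}]$ obeys Tarski's clauses up to depth $c$. It is inductive by regularity and internal induction, so $c\in E(M)$. ∎

## 5. Arbitrary idempotent operators

In Theorem B, the implication $2\Rightarrow1$ is trivial.

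For $1\Rightarrow3$, put $X_\phi=\{x:TF(x,\phi)\iff T\phi\}$. This set is separable and contains $0$. If $\phi$ has truth value $u$, the function $q\mapsto\Phi(u,q)$ is either the identity or constantly $u$. In the first case $X_\phi$ is a union of blocks, and in the second $X_\phi=M$. So $X_\phi$ is admissible.

Moreover $C_F(S)=\bigcap_\phi X_\phi^F$. In the accessible case this is the definition. In the additive case it follows from $0\in X_\phi$ and $F(c,F(x,\phi))=F(x+c,\phi)$.

It remains to prove $3\Rightarrow2$. To obtain internal induction, we prescribe the values of all sentences that have the skeleton of an iterate, including those whose leaves differ from one another.

### 5.1. Chains of skeletons

Regard $\Phi$ as acting on skeletons. If $F$ is accessible, put $G=\Phi$ and $m=1$. If $F$ is additive, write $\Phi=G^m$ under composition, with $G$ of least possible height.

In the accessible case, call every skeleton a *root*. In the additive case, a root is a skeleton not of the form $G(\tau)$. For a root $\rho$, define in $M$
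$$\rho^{(0)}=\rho,\qquad\rho^{(x+1)}=G(\rho,\rho^{(x)}).$$

For $x\ge1$, the skeleton $\rho^{(x)}$ determines $\rho$ and $x$. In the accessible case, $\rho$ can be read at a $p$-leaf of $G$, and heights increase with $x$. In the additive case, cancel the injective map $G$ by induction in $M$. In the additive case every skeleton has the form $\rho^{(x)}$ for some root $\rho$ and some $x\ge0$.

The following lemma says that long chains do not overlap.

**Lemma 6.** Let $\rho,\lambda$ be roots, let $y,z$ be nonstandard, and let $\Psi\ne q$ be a subtemplate of $G$ containing $q$. If $\rho^{(y)}=\Psi(\lambda,\lambda^{(z)})$, then $\rho=\lambda$ and $y=z+1$.

*Proof. Accessible case.* Call a subtree of this skeleton *high* if its height is within a standard distance of the height of the whole. Let $L$ be the set of children of high subtrees that are not themselves high.

In the presentation $\rho^{(y)}$, the high subtrees are the trees $\Xi(\rho,\rho^{(w)})$, where $\Xi$ is a subtemplate of $G$ containing $q$ and $y-w$ is a positive standard number. Hence $L$ consists of the trees $\Xi(\rho)$, where $\Xi$ occurs as a maximal $q$-free subtemplate of $G$. There is at least one such $\Xi$, since $p$ occurs in $G$.

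The other presentation shows in the same way that $L$ consists of the trees $\Xi(\lambda)$, for the same templates $\Xi$. Comparing maximal heights in $L$ gives $h(\rho)=h(\lambda)$. The only subtree of $\Xi(\rho)$ of that height is $\rho$, so $\rho=\lambda$. Finally, $h(\rho^{(z)})<h(\rho^{(y)})\le h(\rho^{(z+1)})$, which gives $y=z+1$.

*Additive case.* Consider templates in $q$ alone, with composition written as juxtaposition. Heights add under composition. For skeletons or templates $\sigma,\tau$ we have:

> (∗) If $\Lambda(\sigma)=\Theta(\tau)$ and $h(\Lambda)\le h(\Theta)$, then $\Theta=\Lambda\Xi$ and $\sigma=\Xi(\tau)$ for some template $\Xi$.

Indeed, $\sigma$ is a subtree of $\Theta(\tau)$ of height at least $h(\tau)$, so it has the form $\Xi(\tau)$. In the equation $\Lambda\Xi(\tau)=\Theta(\tau)$, replace all subtrees of height $h(\tau)$ by $q$. This gives $\Lambda\Xi=\Theta$.

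As for words, commuting templates are powers of a common template. To see this, suppose $\Lambda\Theta=\Theta\Lambda$ and $0<h(\Lambda)\le h(\Theta)$. Then (∗) gives $\Theta=\Lambda\Xi=\Xi\Lambda$, and we can induct on the sum of the heights.

Now apply (∗) to $\Psi(\lambda^{(z)})=G(\rho^{(y-1)})$. We get $G=\Psi\Xi$ and $\lambda^{(z)}=\Xi(\rho^{(y-1)})$. Thus
$$G(\lambda^{(z-1)})=\Xi\Psi\big(\Xi(\rho^{(y-2)})\big).$$
Since $G$ and $\Xi\Psi$ have the same height, (∗) gives $G=\Xi\Psi$. So $\Xi$ and $\Psi$ commute and are powers of a common template. Minimality of $G$ forces $\Psi=G$. Therefore $\rho^{(y)}=\lambda^{(z+1)}$, and uniqueness gives the claim. ∎

### 5.2. Prescribing values along chains

Define in $M$ the expressions $G_0=q$ and $G_{x+1}=G(p,G_x)$. A sentence of skeleton $\rho^{(x)}$ is an instance of $G_x$ with a sentence of skeleton $\rho$ at each leaf. Different leaves may carry different sentences.

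Let $Z$ be a separable set of pairs $(\rho,x)$, with $\rho$ a root, such that
$$(\rho,0)\notin Z,\qquad(\rho,x)\in Z\iff(\rho,x+1)\in Z.\tag{3}$$
For a valuation $V$ whose section at $\rho$ is inductive, let $\mathrm{Rule}(\rho,x)$ be the following statement.

> For each sentence $\phi$ of skeleton $\rho^{(x)}$, the value $V(\phi)$ is the Boolean value of $G_x$, computed in $M$, under the following assignment to its leaves. Each leaf receives the $V$-value of the sentence it carries, except that all $q$-leaves receive $1-t$ when $(\rho,x)\in Z$.

The assignment is coded because the section at $\rho$ is inductive. Vacuous quantifiers act as the identity in the computation. The statement $\mathrm{Rule}(\rho,0)$ is trivially true.

**Proposition 7.** There is an invariant valuation $T$ that is compositional everywhere, has inductive sections, and satisfies every $\mathrm{Rule}(\rho,x)$.

*Proof.* The *requirements at* a skeleton $\sigma$ are compositionality at $\sigma$ and, if $\sigma=\rho^{(x)}$ with $x\ge1$, also $\mathrm{Rule}(\rho,x)$. The *inputs* of $\sigma$ are its children and, in the latter case, also $\rho$.

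Inputs are lower than $\sigma$. Each requirement at $\sigma$ explicitly defines the section at $\sigma$ from the sections at its inputs, and this definition preserves invariance.

*Claim. For inductive valuations, every finite set of requirements is implied by a finite set containing at most one requirement at each skeleton.*

For $y\le x$ in the same block, consider the finite set
$$P(\rho,y,x)=\{\Psi(\rho,\rho^{(z)}):y\le z<x,\ \Psi\text{ a non-variable subtemplate of }G\}.$$
By (3), $\mathrm{Rule}(\rho,y)$ and compositionality on $P(\rho,y,x)$ together imply $\mathrm{Rule}(\rho,z)$ for all $z\in[y,x]$.

Group the given rules according to their root and the block of their index. Replace each group with standard indices by compositionality on $P(\rho,0,x)$, where $x$ is its largest index.

Let $Q$ consist of all skeletons at which compositionality is now required, together with all $\Psi(\rho)$ where $\rho$ is the root of a group and $\Psi$ is a $q$-free subtemplate of $G$. The set $Q$ is finite.

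Consider a remaining group, with root $\rho$ and largest index $x$. Its block is nonstandard. We can therefore choose $y$ in that block, below all indices of the group, with $\rho^{(y)}\notin Q$. Replace the group by $\mathrm{Rule}(\rho,y)$ and compositionality on $P(\rho,y,x)$.

Distinct retained rules sit at distinct skeletons. Suppose compositionality is also required at one of these skeletons $\rho^{(y)}$. Since $\rho^{(y)}\notin Q$, we have $\rho^{(y)}=\Psi(\lambda,\lambda^{(z)})$, where $\Psi\ne q$ contains $q$, and $y'\le z<x'$ for one of the new sets $P(\lambda,y',x')$. Lemma 6 gives $\lambda=\rho$ and $y=z+1$. The two groups then coincide, so $y=y'\le z$. This contradiction proves the claim.

We now proceed in stages by chronic resplendence, as in [1]. Enumerate the skeletons as $\tau_0,\tau_1,\dots$. Let $Y_n$ be the closure of $\{\tau_i:i<n\}$ under finitely many passages to inputs. We construct invariant inductive valuations $V_n$ such that:

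- $(M,V_n)$ is recursively saturated;
- $V_n$ meets all requirements on $Y_n$;
- $V_{n+1}$ and $V_n$ have the same sections on $Y_n$.

Start with $V_0=\emptyset$, and suppose $V_n$ is given. Inputs are given by three definable partial functions. So each nonempty $Y_j$ has the form $\{(a)_i:i\in\omega\}$ for some $a\in M$. Since $Z$ is separable, a single parameter records which of the pairs $(\rho,x)$ arising in the list of $Y_{n+1}$ belong to $Z$. Apart from recursive saturation, the demands on $V_{n+1}$ thus form a recursive theory over $(M,V_n)$ with finitely many parameters.

Take a finite part of this theory, and replace its requirements as in the claim. Start from $V_n$. Go through the resulting requirements that lie outside $Y_n$ in order of nondecreasing height, and redefine each section as its requirement prescribes.

The valuation obtained is invariant and meets these requirements. It is definable in $(M,V_n)$, and hence inductive. It agrees with $V_n$ on $Y_n$. Since $Y_n$ is closed under inputs, it also meets all requirements on $Y_n$.

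So the theory is finitely satisfiable over $(M,V_n)$, and chronic resplendence gives $V_{n+1}$. Finally, let $T$ agree with $V_n$ on $Y_n$ for every $n$. ∎

### 5.3. Proof of $3\Rightarrow2$ in Theorem B

Choose test sentences $\theta_n$, for $n\in\omega$, whose heights are strictly increasing and cofinal in $M$. Their skeletons $\rho_n$ are roots. In the additive case this holds because $t=1$, so $\rho_n$ begins with a non-vacuous quantifier. Put
$$Z=\{(\rho_n,x):n\in\omega,\ \lfloor x/m\rfloor\notin X_n\}.$$
This set satisfies (3). It is separable, because a coded sequence involves only finitely many $\rho_n$ and each $X_n$ is separable.

Proposition 7 and Lemma 1 give a regular satisfaction class $S$ with internal induction. Since $\theta_n$ has value $t$ and $\Phi(t,q)\equiv q$, the statement $\mathrm{Rule}(\rho_n,mx)$ gives
$$T(F(x,\theta_n))=t\iff x\in X_n.\tag{4}$$

*Accessible case.* If $c\notin X_n$, then (4) shows that $c\notin C_F(S)$. Now let $c\in\bigcap_nX_n$, and let $\phi$ be any sentence. Then $(\operatorname{sk}\phi,c)\notin Z$, so the rule evaluates $F(c,\phi)$ with the value $T(\phi)$ at every leaf. The result is $T(\phi)$, since $\Phi(u,u)=u$ for both truth values $u$. So $c\in C_F(S)$.

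*Additive case.* If $c\notin X_n^F$, choose $x$ such that exactly one of $x$ and $x+c$ lies in $X_n$. By (4), the sentence $F(x,\theta_n)$ witnesses $c\notin C_F(S)$.

Now let $c\in\bigcap_nX_n^F$, and let $\phi$ be any sentence, with skeleton $\rho^{(x)}$. The sentence $F(c,\phi)$ has skeleton $\rho^{(x+mc)}$, and
$$(\rho,x)\in Z\iff(\rho,x+mc)\in Z.$$
By $\mathrm{Rule}(\rho,x)$, the computation in $\mathrm{Rule}(\rho,x+mc)$ therefore gives each copy of $\phi$ the value $T(\phi)$. Since $\Phi\equiv q$, it gives $F(c,\phi)$ the same value. So $c\in C_F(S)$. ∎

**Remark.** Proposition 7 does not use idempotence, and (4) uses only $\Phi(t,q)\equiv q$. The skeleton $\circ$ is always a root. So let $\theta$ be an atomic sentence of truth value $t$, let $\Phi$ be a non-variable template with $\Phi(t,q)\equiv q$, and let $X$ be admissible. Taking $Z=\{(\circ,x):\lfloor x/m\rfloor\notin X\}$ gives $X_\theta=X$. Thus the local classification in [1, Theorem 12] also holds with regularity and internal induction.

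## 6. Proof of Corollary C

**Part 1.** The necessity of (†), for templates of every depth, is [1, Theorem 29, Propositions 38 and 40].

Conversely, assume (†). If $I$ is separable, it is admissible and $I^F=I$, so Theorem B applies.

Suppose instead that $I$ has no least $F$-gap. By Theorem B and countability, it suffices to find, for each $c>I$, a separable cut $J$ with $I\subseteq J^F$ and $c\notin J^F$.

Choose $b$ with $I<b<c$ such that $a=c-b$ (accessible case) or $a=\lfloor c/b\rfloor$ (additive case) is nonstandard. By chronic resplendence there is a cut $K$ omitting $a$ such that $(M,K)$ is recursively saturated. As observed in [1], such a cut is separable: for each $e$, the type $\{n\in x\leftrightarrow(e)_n\in K:n\in\omega\}$ is realized.

In the accessible case put $J=\{x:\max(x-b,0)\in K\}$. In the additive case put $J=\{x:\lfloor x/b\rfloor\in K\}$. In both cases $J$ is a separable cut, $[0,b]\subseteq J^F\subseteq J$, and $c\notin J$.

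**Part 2.** For nonstandard $c$, let $f_c(x)$ be $\max(c-x,0)$ in the accessible case and $\lfloor c/(x+1)\rfloor$ in the additive case. The $F$-closed cuts that have a least $F$-gap are exactly the cuts
$$I_c=f_c^{-1}(M\setminus\omega).$$
We also have $\omega=f_c^{-1}(M\setminus I_c)$. So $I_c$ is separable if and only if $\omega$ is, that is, if and only if $M$ is arithmetically saturated. Now apply Part 1 and Theorem B.

**Part 3.** If $\omega$ is separable, so is every block $\{x:|x-c|\in\omega\}$. A union of blocks containing $0$ is the intersection of the complements of the blocks it omits. These complements are admissible, so Theorem B applies.

Conversely, let $C$ be the complement of the block of a nonstandard $c$, and suppose $C=C_F(S)$. The only unions of blocks containing $C$ are $C$ and $M$. By Theorem B, $C$ is therefore separable. Hence $\omega=\{x:c+x\notin C\}$ is separable, and $M$ is arithmetically saturated. ∎
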